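\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zo}{\mathcal{Z}}

\begin{document}

\title{Interpolating quasiregular power mappings by composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burkart, Fletcher and Nicks that a quasiregular map of $\R^3$ can have bounded hollow quasi-Fatou components, separated by round spheres that are components of the Julia set. Their interpolation between power mappings is recovered by composing a power mapping with one fixed map, which is obtained by moving the unit ball close to a fixed point of the cubing map. No folding is needed, and the spheres are prescribed in advance. The proof works in every dimension.
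\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $f$ be a transcendental entire function. In contrast to a polynomial, $f$ may have a Fatou component that is bounded, multiply connected and wandering. The first example is due to Baker \cite{Baker63,Baker76}. It is close to monomials of increasing degree on a sequence of large annuli, each of which it maps into the next.

Bergweiler and Nicks \cite{BN14} developed an iteration theory for quasiregular maps $f\colon\R^n\to\R^n$ of transcendental type. Such a map has a Julia set $J(f)$, whose complement is the quasi-Fatou set $QF(f)$. The counterpart of a multiply connected domain is a \emph{hollow} domain, meaning one whose complement has a bounded component. Using maps of Drasin and Sastry \cite{DS03}, Nicks and Sixsmith \cite{NS17} produced hollow quasi-Fatou components in all dimensions, without deciding whether they are bounded.

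Bounded examples in $\R^3$ were found by Burkart, Fletcher and Nicks \cite{BFN}. The main difficulty is to raise the degree of a power map infinitely often while keeping the dilatation bounded. They overcome it with a spatial version of the folding techniques of Bishop \cite{Bis15} and of Burkart and Lazebnik \cite{BL23}: a slab is cut along a grid of flaps and opened by an equivariant piecewise linear map, and a further map closes the cuts. More recently, Fletcher and Martin \cite{FM26} used a different slit construction to obtain a uniformly quasiregular map of the $3$-sphere whose Julia set is a Cantor set of round spheres.

\subsection{Statement of results}

Our purpose is to give a simpler proof of the following result. For $n=3$ it is the main theorem of \cite{BFN}.

\begin{theorem}
\label{thm:hollow}
Let $n\ge2$. There are a quasiregular map $f\colon\R^n\to\R^n$ of transcendental type, domains $\Omega_k$, and round spheres $\Gamma_k$ about the origin whose radii tend to infinity, such that for every $k\ge1$:
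\begin{enumerate}[(a)]
\item $\Gamma_k$ is a component of $J(f)$,
\item $f(\Gamma_k)=\Gamma_{k+1}$,
\item $\Omega_k$ is a component of $QF(f)$, and is bounded and hollow,
\item both $\Gamma_k$ and $\Gamma_{k+1}$ are components of $\partial\Omega_k$.
\end{enumerate}
\end{theorem}

On the way we reprove the interpolation theorem \cite[Theorem 2]{BFN}, whose extension to higher dimensions was left open there. We write $B(a,r)$ for the open ball with center $a$ and radius $r$, and put $A(r,s)=\{x\in\R^n: r\le|x|\le s\}$. The power maps $p_d$, which satisfy $|p_d(x)|=|x|^d$, are recalled in section~\ref{sec:prelims}.

\begin{theorem}
\label{thm:interp}
Let $n\ge2$. For each odd $d\in\N$ there is a quasiregular map $P$ of $A(1,e^{1/d})$ onto $\overline{B(0,e^3)}$ with $P=p_d$ on the inner boundary sphere and $P=p_{3d}$ on the outer one. The dilatation of $P$ is bounded independently of $d$.
\end{theorem}

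Two observations replace the folding. First, since $p_3\circ p_d=p_{3d}$, it is enough to find a \emph{single} quasiregular map $g$ that is the identity for $|x|\le1$ and is $p_3$ for $|x|\ge e$. We can then take $P=g\circ p_d$, and the uniform bound on the dilatation is automatic. Second, no branching has to be constructed for $g$, because $p_3$ already has all that is required. We only need to move the origin to a fixed point at which $p_3$ is locally injective. The planar model is $(z+1)^3-1$, which is close to a linear map near $0$ and to $z^3$ near infinity.

The dynamical argument also becomes shorter. In \cite{BFN} the spheres $\Gamma_k$ are found as nested intersections of rings, after a series of growth and covering estimates. We prescribe them, and interpolate halfway between consecutive spheres on a logarithmic scale. Away from the interpolation, the radial motion is then given exactly by two affine maps that do not depend on $k$.

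Several of the ideas used here come from earlier work. From \cite{BFN} we keep the plan of tripling the exponent from ring to ring, the use of the periods of the Zorich map to show that $\Gamma_k\subset J(f)$, and the use of an invariant half-line to prove (d). In the plane, a fixed polynomial composed with $z^m$ models the change of degree in Bishop's example \cite{Bis18}. Altering a quasiregular map so that it becomes conformal near a regular point is part of the conformal trap method of Iwaniec and Martin \cite{IM96,Martin97}. The construction closest to that of $g$ is due to Nicks \cite{Nicks26}, who obtains Cantor Julia sets by using the annulus theorem to turn a power map into a similarity on certain balls.

\section{Preliminaries}\label{sec:prelims}

Throughout, $n\ge2$ is fixed, $v=(0,\dots,0,1)\in\R^n$, and $L=\{tv:t\ge0\}$.

\subsection{Quasiregular maps}

Our reference for quasiregular maps is \cite{Rickman}, and $K(f)$ denotes the maximal dilatation of $f$. We use three basic facts: being $K$-quasiregular is a local property; orientation-preserving bi-Lipschitz maps are quasiconformal; and a composition of quasiregular maps is quasiregular, with $K(f_1\circ f_2)\le K(f_1)K(f_2)$.

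A quasiregular map $f\colon\R^n\to\R^n$ has transcendental type if it has no limit, finite or infinite, at infinity. Following \cite{BN14}, a point belongs to $J(f)$ when, for each of its neighbourhoods $U$, the set
\[ \R^n\setminus\bigcup_{j\ge1}f^j(U) \]
has conformal capacity zero. About capacity we need only know that it vanishes for the empty set and is positive for a set with an interior point.

\subsection{Zorich maps}

Fix a bi-Lipschitz map $h$ of $[-1,1]^{n-1}$ onto the hemisphere $\{|x|=1,\ x_n\ge0\}$ with $h(0)=v$, oriented so that
\[ \Zo(y)=e^{y_n}h(y_1,\dots,y_{n-1}) \]
preserves orientation on the beam $[-1,1]^{n-1}\times\R$. Extend $\Zo$ by reflecting in the hyperplanes $\{y_i=m\}$, where $i<n$ and $m$ is odd, and correspondingly in $\{x_n=0\}$ in the range. The result is a quasiregular map of $\R^n$ onto $\R^n\setminus\{0\}$, called a Zorich map; see \cite[I.3.3]{Rickman} and \cite[\S6.5.4]{IM01}. For $n=3$ these are the Zorich maps considered in \cite{BFN}.

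By construction, $\Zo$ maps $\{y_n=t\}$ onto $\{|x|=e^t\}$, satisfies $\Zo(y+tv)=e^t\Zo(y)$ and $\Zo(0)=v$, and has period $4$ in each of the first $n-1$ variables. Two points have the same image exactly when they are related by an even number of the above reflections.

\subsection{Power maps}

Let $d\in\N$ be odd. Multiplication by $d$ conjugates the reflection in $\{y_i=m\}$ to the reflection in $\{y_i=dm\}$, so the equations
\[ p_d(\Zo(y))=\Zo(dy),\qquad p_d(0)=0 \]
define a map $p_d\colon\R^n\to\R^n$. This is Mayer's power map \cite{Mayer97}; see also \cite[\S21.4]{IM01}. It is locally Lipschitz, and off the hyperplane $\{x_n=0\}$ it is composed of a branch of $\Zo^{-1}$, a dilation and $\Zo$. Hence it is quasiregular with $K(p_d)\le K(\Zo)^2$. The definition gives, for $t>0$ and odd $d,d'\in\N$,
\begin{equation}
\label{eq:power}
|p_d(x)|=|x|^d,\qquad p_d(tx)=t^dp_d(x),\qquad p_d(v)=v,\qquad p_d\circ p_{d'}=p_{dd'}.
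\end{equation}

Let $Q\subset\R^{n-1}$ be a closed cube with edges of length $\ell>0$ parallel to the axes, and consider the cone $C_Q=\Zo(Q\times\R)$. By the periodicity of $\Zo$,
\begin{equation}
\label{eq:cone}
p_d\bigl(C_Q\cap\{|x|=r\}\bigr)=\{|x|=r^d\}\qquad\text{whenever } d\ell\ge4 \text{ and } r>0.
\end{equation}
In particular, taking $Q=[1,3]\times[-1,1]^{n-2}$, we see that $p_3$ maps the lower half-ball $\{|x|\le s,\ x_n\le0\}$ onto $\overline{B(0,s^3)}$.

\section{Quasiregular interpolation}

This section contains the proof of Theorem~\ref{thm:interp}. We begin with a standard way of shrinking a ball towards one of its points.

\begin{lemma}
\label{lem:shrink}
Let $0<r<s$, $|a|\le r$ and $0<\epsilon<1$. There is an orientation-preserving bi-Lipschitz homeomorphism of $\R^n$ that equals $a+\epsilon(x-a)$ for $|x|\le r$, is the identity for $|x|\ge s$, and maps every ray issuing from $a$ onto itself.
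\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with compact support in $B(0,s)$ that equals $1$ on $\overline{B(0,r)}$. The vector field $\chi(x)(a-x)$ is smooth and compactly supported, vanishes at $a$, and is tangent to the rays from $a$. Its forward trajectories starting in the convex set $\overline{B(0,r)}$ are $a+e^{-t}(x-a)$. Take its flow at time $\log(1/\epsilon)$.
\end{proof}

\begin{proposition}
\label{prop:g}
There is a quasiregular map $g\colon\R^n\to\R^n$ such that:
\begin{enumerate}[(i)]
\item $g(x)=x$ for $|x|\le1$, and $g(x)=p_3(x)$ for $|x|\ge e$,
\item $g(A(1,s))=\overline{B(0,s^3)}$ for every $s\ge e$,
\item $g$ maps the ray $L_1=\{tv:t\ge1\}$ onto itself.
\end{enumerate}
\end{proposition}

\begin{proof}
We first cancel the expansion of $p_3$ at its fixed point $v$. The restriction of $\Zo$ to $B(0,1)$ is a bi-Lipschitz map onto an open neighbourhood $N$ of $v$, and
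\[ N\subset\{|x|<e,\ x_n>0\}. \]
Lemma~\ref{lem:shrink}, with $a=0$, gives a map $\rho$ with $\rho(y)=y/3$ for $|y|\le\frac14$ and $\rho(y)=y$ for $|y|\ge\frac12$. Define $\sigma(\Zo(y))=\Zo(\rho(y))$ for $|y|<1$, and let $\sigma$ be the identity outside $N$. Then $\sigma$ is a quasiconformal homeomorphism of $\R^n$, since it is quasiconformal from $N$ onto $N$ and is the identity off a compact subset of $N$. For $|y|<\frac14$ we have
\[ p_3(\sigma(\Zo(y)))=\Zo(3\rho(y))=\Zo(y), \]
so $p_3\circ\sigma$ is the identity on the neighbourhood $W=\Zo(B(0,\frac14))$ of $v$.

Next we move the unit ball into $W$. Apply Lemma~\ref{lem:shrink} with $a=v$, $r=1$, $s=e$, and with $\epsilon$ so small that the resulting map $\phi$ sends $\overline{B(0,1)}$ into $W$. Define the quasiregular map
\[ g=\phi^{-1}\circ p_3\circ\sigma\circ\phi. \]

The first half of (i) holds by the choice of $\phi$. The second holds because $\sigma$ and $\phi$ are the identity on $\{|x|\ge e\}$, which $p_3$ maps into itself.

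For (ii), note that $\sigma\circ\phi$ maps $\overline{B(0,s)}$ onto itself and maps the unit ball into $N\subset\{x_n>0\}$. So $\sigma(\phi(A(1,s)))$ is a subset of $\overline{B(0,s)}$ that contains its lower half. Its image under $p_3$ is therefore $\overline{B(0,s^3)}$, and $\phi^{-1}$ maps this ball onto itself.

For (iii), each of $\phi$, $p_3$ and $\sigma$ maps $L_1$ onto itself. Indeed, $L_1$ is a ray issuing from $v$, we have $p_3(tv)=t^3v$, and $L_1\cap N$ is the image under $\Zo$ of the segment $\{tv:0\le t<1\}$, which $\rho$ maps onto itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Take $P=g\circ p_d$. As $p_d$ maps $A(1,e^{1/d})$ onto $A(1,e)$, the boundary values and the image of $P$ are given by Proposition~\ref{prop:g} and \eqref{eq:power}. Moreover, $K(P)\le K(g)K(\Zo)^2$.
\end{proof}

\section{Spherical Julia components and hollow quasi-Fatou components}

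We now assemble rescaled copies of the maps $g\circ p_d$ into the map of Theorem~\ref{thm:hollow}.

\subsection{Constructing the map}

Let $\lambda_0=e^3$ and $R_0=1$, and for $k\ge0$ put
\[ d_k=3^k,\qquad \lambda_{k+1}=\lambda_k^{2d_k},\qquad R_{k+1}=\lambda_k\lambda_{k+1}R_k. \]
For $u\in[-1,1]$ and for an interval $I\subset[-1,1]$, define the sphere and the ring
\[ S_k(u)=\{x:|x|=\lambda_k^uR_k\},\qquad S_k(I)=\bigcup_{u\in I}S_k(u). \]
Consecutive rings $S_k([-1,1])$ meet along the spheres
\[ \Gamma_k=S_{k-1}(1)=S_k(-1),\qquad k\ge1, \]
whose radii increase to infinity. For $k\ge0$, let
\[ f_k(x)=c_k\,g\bigl(p_{d_k}(x/R_k)\bigr),\qquad\text{where } c_k=\lambda_{k+1}^{-1/2}R_{k+1}. \]
If $x\in S_k(u)$, then $|p_{d_k}(x/R_k)|=\lambda_{k+1}^{u/2}$. This is at most $1$ when $u\le0$. Since $\lambda_{k+1}\ge e^6$, it is at least $e$ when $u\ge\frac13$. By Proposition~\ref{prop:g}(i) and \eqref{eq:power}, $f_k$ is therefore a positive constant multiple of $p_{d_k}$ on $S_k([-1,0])$ and of $p_{d_{k+1}}$ on $S_k([\frac13,1])$, with
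\begin{alignat}{2}
f_k(S_k(u))&=S_{k+1}\bigl(\tfrac{u-1}{2}\bigr) &\qquad&\text{for } -1\le u\le0, \label{eq:inner}\\
f_k(S_k(u))&=S_{k+1}\bigl(\tfrac{3u-1}{2}\bigr) &&\text{for } \tfrac13\le u\le1. \label{eq:outer}
\end{alignat}

Define $f=f_0$ on the ball bounded by $\Gamma_1$, and $f=f_k$ on $S_k([-1,1])$ for $k\ge1$. On either side of $\Gamma_k$ this prescribes a positive multiple of $p_{d_k}$. The two multiples are equal, because by \eqref{eq:inner} and \eqref{eq:outer} both send $\Gamma_k$ onto $\Gamma_{k+1}$. Thus $f$ is a single rescaled power map near each $\Gamma_k$, and so $f$ is quasiregular on $\R^n$ with $K(f)\le K(g)K(\Zo)^2$.

\subsection{Covering properties}

For $j,k\ge0$, let
\[ u_j=1-(2/3)^j,\qquad V_{k,j}=S_k([u_j,u_{j+1}]). \]
For fixed $k$, the rings $V_{k,j}$ fill $S_k([0,1))$ and converge to $\Gamma_{k+1}$ as $j\to\infty$. The interpolation takes place in the first of them, $V_{k,0}=S_k([0,\frac13])$.

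\begin{lemma}
\label{lem:cover}
Let $j,k\ge0$.
\begin{enumerate}[(i)]
\item On $V_{k,j}$, the iterate $f^j$ is a positive multiple of some $p_d$ with $d\ge3^j$. It maps $V_{k,j}$ onto $V_{k+j,0}$ and $S_k(u_j)$ onto $S_{k+j}(0)$.
\item $f(V_{k,0})=\overline{B(0,R_{k+1})}$.
\item $f(L\cap V_{k,0})\subset S_{k+1}([-\frac12,0])$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ we have $u_j\ge\frac13$ and $(3u_j-1)/2=u_{j-1}$. By \eqref{eq:outer}, $f$ maps $V_{k,j}$ onto $V_{k+1,j-1}$, and $S_k(u_j)$ onto $S_{k+1}(u_{j-1})$, as a positive multiple of $p_{d_{k+1}}$. Now (i) follows from \eqref{eq:power} by induction on $j$.

The map $x\mapsto p_{d_k}(x/R_k)$ sends $V_{k,0}$ onto $A(1,s)$, where $s=\lambda_{k+1}^{1/6}\ge e$. As $c_ks^3=R_{k+1}$, Proposition~\ref{prop:g}(ii) gives (ii). The same map sends $L\cap V_{k,0}$ into $L_1$, where $|g|\ge1$ by Proposition~\ref{prop:g}(iii). Hence $c_k\le|f|\le R_{k+1}$ on $L\cap V_{k,0}$, which is (iii).
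\end{proof}

By Lemma~\ref{lem:cover}(ii), $f$ takes every value in every neighbourhood of infinity. So $f$ is of transcendental type.

\subsection{Spherical Julia components}

We first place the spheres in the Julia set, and then find enough of the quasi-Fatou set between them.

\begin{proposition}
\label{prop:julia}
For $k\ge0$, we have $\Gamma_{k+1}\subset J(f)$.
\end{proposition}

\begin{proof}
Let $U$ be a neighbourhood of a point $\Zo(y)\in\Gamma_{k+1}$. If $Q$ is a small enough cube centered at $(y_1,\dots,y_{n-1})$, then $C_Q\cap V_{k,j}\subset U$ for all large $j$. By Lemma~\ref{lem:cover}(i) and \eqref{eq:cone}, we also have $f^j(C_Q\cap V_{k,j})=V_{k+j,0}$ for all large $j$. Lemma~\ref{lem:cover}(ii) then gives
\[ f^{j+1}(U)\supset B(0,R_{k+j+1}). \]
Hence the forward images of $U$ cover $\R^n$.
\end{proof}

\begin{lemma}
\label{lem:qf}
For $k\ge0$, the set
\[ X_k=S_k((-1,0])\ \cup\ \bigcup_{j\ge0}S_k(u_j)\ \cup\ \bigcup_{j\ge0}(L\cap V_{k,j}) \]
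is connected and is contained in $QF(f)$.
\end{lemma}

\begin{proof}
The set $X_k$ consists of the segment $L\cap S_k((-1,1))$ and of spheres that meet this segment, so it is connected.

Consider the open set $T=\bigcup_{m\ge0}S_m((-1,0))$. By \eqref{eq:inner}, $f$ maps each ring $S_m((-1,0])$ into $T$, and in particular $f(T)\subset T$. Since power maps preserve $L$, Lemma~\ref{lem:cover} gives
\[ f^j(S_k(u_j))=S_{k+j}(0),\qquad f^{j+1}(L\cap V_{k,j})\subset f(L\cap V_{k+j,0})\subset S_{k+j+1}([-\tfrac12,0]). \]
So the orbit of every $x\in X_k$ enters $T$, and some iterate maps a bounded neighbourhood $U$ of $x$ into $T$. The forward images of $U$ then lie in the union of $T$ and a bounded set. They omit the open ring $S_m((0,1))$ for large $m$, and so $x\in QF(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hollow}]
Let $k\ge1$, and let $\Omega_k$ be the component of $QF(f)$ that contains $X_k$.

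By Lemma~\ref{lem:qf}, there are concentric spheres in $QF(f)$ converging to $\Gamma_k$ from both sides, namely $S_{k-1}(u_j)$ as $j\to\infty$ and $S_k(u)$ as $u$ decreases to $-1$. A connected subset of $J(f)$ that meets $\Gamma_k$ is therefore contained in $\Gamma_k$. With Proposition~\ref{prop:julia}, this proves (a).

Part (b) is the case $u=-1$ of \eqref{eq:inner}.

Since $\Omega_k$ avoids $\Gamma_k$ and $\Gamma_{k+1}$, it lies in the bounded ring $S_k((-1,1))$. It contains the sphere $S_k(0)$, so the component of its complement that contains the origin is bounded. This proves (c).

Finally, $\Gamma_k$ and $\Gamma_{k+1}$ lie in $\overline{X_k}\setminus\Omega_k$, and hence in $\partial\Omega_k$. They are components of $J(f)$, and $\partial\Omega_k\subset J(f)$, so they are components of $\partial\Omega_k$. This proves (d).
\end{proof}

\begin{rem}
Two further properties noted in \cite{BFN} hold for this map too, by the complete invariance of $J(f)$ \cite{BN14}. The connected set $f(\Omega_k)\subset QF(f)$ meets $X_{k+1}$, so $f(\Omega_k)\subset\Omega_{k+1}$ and $\Omega_k$ is wandering. Also, $f^{j+1}(V_{k,j})\supset\Gamma_1$ by Lemma~\ref{lem:cover}, so every ring $V_{k,j}$ meets $J(f)$. The boundary spheres of these rings lie in $\Omega_k$, and therefore $\Omega_k$ has infinitely many complementary components.
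\end{rem}

\begin{thebibliography}{99}

\bibitem{Baker63}
I.~N. Baker, \emph{Multiply connected domains of normality in iteration theory}, Math. Z. \textbf{81} (1963), 206--214.

\bibitem{Baker76}
I.~N. Baker, \emph{An entire function which has wandering domains}, J. Austral. Math. Soc. Ser. A \textbf{22} (1976), 173--176.

\bibitem{BN14}
W.~Bergweiler and D.~A. Nicks, \emph{Foundations for an iteration theory of entire quasiregular maps}, Israel J. Math. \textbf{201} (2014), 147--184.

\bibitem{Bis15}
C.~J. Bishop, \emph{Constructing entire functions by quasiconformal folding}, Acta Math. \textbf{214} (2015), 1--60.

\bibitem{Bis18}
C.~J. Bishop, \emph{A transcendental Julia set of dimension 1}, Invent. Math. \textbf{212} (2018), 407--460.

\bibitem{BFN}
J.~Burkart, A.~N. Fletcher and D.~A. Nicks, \emph{Interpolating quasiregular power mappings}, arXiv:2411.10190.

\bibitem{BL23}
J.~Burkart and K.~Lazebnik, \emph{Interpolation of power mappings}, Rev. Mat. Iberoam. \textbf{39} (2023), 1181--1200.

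\bibitem{DS03}
D.~Drasin and S.~Sastry, \emph{Periodic quasiregular mappings of finite order}, Rev. Mat. Iberoam. \textbf{19} (2003), 755--766.

\bibitem{FM26}
A.~N. Fletcher and G.~J. Martin, \emph{Cantor's onion: a uniformly quasiregular map whose Julia set is a Cantor set of spheres}, arXiv:2611.08773.

\bibitem{IM96}
T.~Iwaniec and G.~J. Martin, \emph{Quasiregular semigroups}, Ann. Acad. Sci. Fenn. Math. \textbf{21} (1996), 241--254.

\bibitem{IM01}
T.~Iwaniec and G.~J. Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem{Martin97}
G.~J. Martin, \emph{Branch sets of uniformly quasiregular maps}, Conform. Geom. Dyn. \textbf{1} (1997), 24--27.

\bibitem{Mayer97}
V.~Mayer, \emph{Uniformly quasiregular mappings of Latt\`es type}, Conform. Geom. Dyn. \textbf{1} (1997), 104--111.

\bibitem{Nicks26}
D.~A. Nicks, \emph{Uniformly quasiregular maps of $\R^n$ with Cantor Julia sets}, arXiv:2607.22223.

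\bibitem{NS17}
D.~A. Nicks and D.~J. Sixsmith, \emph{Hollow quasi-Fatou components of quasiregular maps}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 561--574.

\bibitem{Rickman}
S.~Rickman, \emph{Quasiregular mappings}, Springer-Verlag, Berlin, 1993.

\end{thebibliography}

\end{document}
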